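\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Homology projective planes beyond the expected dimension]
{Gorenstein $\bbQ$-homology projective planes of general type beyond the expected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gorenstein $\bbQ$-homology projective plane with ample canonical class is expected to have $1-K^2$ moduli. We construct one with $K^2=2$ and singularities $A_5\oplus A_2$, a case left open by Hwang, Keum and Ohashi. We also construct a non-isotrivial family with $K^2=1$. So, unlike fake projective planes, these surfaces are infinite in number. Finally, we give equations for eleven of the thirteen singularity types with $K^2=1$ on surfaces with fundamental group of order $4$ or $5$.
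\end{abstract}
\maketitle

We work over $\bbC$. A normal projective surface is called a {\it Gorenstein $\bbQ$-homology projective plane} if its Betti numbers are those of $\bbP^2$ and its singular points are rational double points. We say that it is {\it of general type} if its canonical class is ample.

The smooth surfaces of this kind are the fake projective planes. They are rigid, and their finite list is due to Prasad and Yeung \cite{PY} and Cartwright and Steger \cite{CS}. According to Keum \cite{K}, those whose singular points are all of type $A_2$ are quotients of fake projective planes, so they are finite in number too. For arbitrary rational double points, Hwang, Keum and Ohashi determined the candidates.

\begin{theorem}\cite[Theorem 1.1, Remark 1.2]{HKO}\label{hko}
Let $X$ be a singular Gorenstein $\bbQ$-homology projective plane of general type. Then its singularity type is one of the following $23$.
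\begin{enumerate}
\item $K_X^2=1$: $E_8$, $D_8$, $A_8$, $E_7\oplus A_1$, $A_7\oplus A_1$, $E_6\oplus A_2$, $D_5\oplus A_3$, $2D_4$, $2A_4$, $D_6\oplus 2A_1$, $A_5\oplus A_2\oplus A_1$, $2A_3\oplus 2A_1$, $4A_2$.
\item $K_X^2=2$: $E_7$, $A_7$, $D_6\oplus A_1$, $A_5\oplus A_2$, $2A_3\oplus A_1$.
\item $K_X^2\ge 3$: $E_6$, $A_5\oplus A_1$, $3A_2$, $D_5$, $A_4$.
\end{enumerate}
\end{theorem}

When \cite{HKO} was written, four types were known to exist: $3A_2$ and $4A_2$ by Keum \cite{K08}, and $2A_3\oplus 2A_1$ and $2A_3\oplus A_1$ by Frapporti \cite{Fr}. Further surfaces of type $2A_3\oplus 2A_1$ have since been used to construct fake quadrics (\cite{Ri}, \cite{BR}). The closest work to ours is the recent preprint \cite{T}, in which the thirteen configurations in (1) appear on simply connected Godeaux surfaces.

The minimal resolution of $X$ is expected to have $10-2K_X^2$ moduli, and each of its $9-K_X^2$ exceptional curves imposes one condition. Thus the expected number of moduli of $X$ is
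$$1-K_X^2.$$
This count predicts finitely many surfaces in case (1) and none in the other cases. Our two main results give surfaces which exceed it.

\begin{theorem}\label{main1}
There is a Gorenstein $\bbQ$-homology projective plane of general type with $K^2=2$ and singularity type $A_5\oplus A_2$. Its smooth locus has infinite fundamental group.
\end{theorem}

\begin{theorem}\label{main2}
There is a one-parameter family of Gorenstein $\bbQ$-homology projective planes of general type, with $K^2=1$ and singularity type $A_7\oplus A_1$, in which each isomorphism class occurs only finitely many times.
\end{theorem}

So the finiteness of fake projective planes, which persists when cusps are allowed, fails for rational double points in general. For $K\equiv 0$, one-parameter families were found in \cite{HKO} and classified by Sch\"utt \cite{Sch}.

The surfaces of Theorem \ref{main2} have fundamental group $C_4$. Most types with $K^2=1$ occur with a non-trivial fundamental group.

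\begin{theorem}\label{main3}
Let $R$ be a type in Theorem \ref{hko}$(1)$ other than $A_8$ and $4A_2$. Then there is a Gorenstein $\bbQ$-homology projective plane $X$ of general type with singularity type $R$ such that
\begin{enumerate}
\item $\pi_1(X)=C_5$, if $R=E_8$ or $2A_4$;
\item $\pi_1(X)=C_4$, in the nine other cases.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{a7}
The type $A_7$ occurs on a Gorenstein $\bbQ$-homology projective plane of general type.
\end{corollary}

\begin{remark}
(1) The singularity types in Theorem \ref{main3} are not new. What the theorem adds to \cite{T} is surfaces which are not simply connected, with equations that can be checked by hand. For $2A_3\oplus 2A_1$ the statement is due to \cite{Fr}. The double cover in Corollary \ref{a7} could also be taken over a simply connected surface of type $D_6\oplus 2A_1$.

(2) We do not obtain a complete classification. The types $D_6\oplus A_1$, $E_7$, $E_6$, $A_5\oplus A_1$, $D_5$ and $A_4$ are not decided in this paper.

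(3) The proof of Theorem \ref{main1} uses a hypersurface in a product of three elliptic curves. Such hypersurfaces were introduced by Inoue \cite{In}, and free quotients of the smooth ones were classified by Bauer, Catanese and Frapporti \cite{BCF}. We take a nodal one and a group which permutes the factors.
\end{remark}

\bigskip
{\bf Notation}
\begin{itemize}
\item $C_n$: the cyclic group of order $n$
\item $i=\sqrt{-1}$, $\omega=\exp(2\pi i/3)$, $\zeta=\exp(2\pi i/5)$
\item $\tilde X$: the minimal resolution of $X$
\item $e(X)$: the topological Euler number of $X$
\item $q(X)=h^1(X,\cO_X)$, $p_g(X)=h^2(X,\cO_X)$
\item the {\it rank} of a singularity $A_n$, $D_n$ or $E_n$ is $n$; the same symbols denote the simple plane curve singularities
\end{itemize}

\section{Preliminaries}

\begin{lemma}\label{noether}
Let $X$ be a projective surface with only rational double points and $p_g=q=0$. If the ranks of its singular points add up to $9-K_X^2$, then $X$ is a $\bbQ$-homology projective plane.
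\end{lemma}

\begin{proof}
We have $b_1(\tilde X)=0$, and $b_2(\tilde X)=10-K_X^2$ by Noether's formula. Hence $b_1(X)=b_3(X)=0$ and $b_2(X)=1$.
\end{proof}

We shall use the two classical families of Godeaux surfaces $X=Y/C_d$ (\cite{Mi}, \cite{Re}).

\medskip\noindent
{\bf The family with $d=5$.} The group acts on $\bbP^3$ by $x_j\mapsto\zeta^jx_j$, $1\le j\le 4$, and $Y$ is given by an invariant quintic form which does not vanish at any coordinate point.

\medskip\noindent
{\bf The family with $d=4$.} The group acts on $\bbP(1,1,1,2,2)$ by
$$\sigma(s,t,z,u,v)=(t,s,iz,-iv,-iu).$$
For any form $F$ we write $F'=\sigma^*F$. In particular $g'(s,t)=g(t,s)$ for a binary form $g$. Take $F$ of degree $4$ with $F''=F$, and put $Y=\{F=F'=0\}$. We require that $Y$ avoid the fixed locus of $\sigma^2$, which is
\begin{equation}\label{fix}
\{z=u=v=0\}\ \cup\ \{s=t=z=0\}\ \cup\ \{(0,0,1,0,0)\}.
\end{equation}
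Since $Y$ misses a curve, it has dimension $2$.

\medskip
In both families the action on $Y$ is free and $K_Y=\cO_Y(1)$. For a general equation, $X$ is a smooth surface with $K^2=1$, $p_g=q=0$ and $\pi_1=C_d$.

\begin{lemma}\label{rank}
Let $X$ be a member of one of these families with only isolated singularities.
\begin{enumerate}
\item If distinct singular points of $X$ deform to rational double points of ranks $r_1,\dots,r_k$, then $\sum r_j\le 8$.
\item If $X$ has rational double points whose ranks add up to $8$, then it has no other singular point. It is then a Gorenstein $\bbQ$-homology projective plane of general type with $\pi_1(X)=C_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nearby smooth member contains disjoint copies of the Milnor fibres of the singular points. So its intersection form is negative definite on a subspace of dimension $\sum r_j$. This form has signature $(1,8)$.

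(2) Every isolated complete intersection singularity deforms to $A_1$, so the first assertion follows from (1). By simultaneous resolution, $\tilde X$ is a deformation of a smooth member. Since $\pi_1(X)=\pi_1(\tilde X)$, the rest follows from Lemma \ref{noether}.
\end{proof}

Next we describe a subfamily with $d=4$. Its members have an involution; compare \cite{MP}. Put $x=s+t$ and $y=s-t$, so that $\sigma$ acts on $\bbP^2$ by
$$(x,y,z)\mapsto(x,-y,iz).$$
Let $f(x,y,z)$ be a reduced quartic form, even in $z$, such that
\begin{equation}\label{free}
f(0,0,1)\ne 0,\qquad f(x,y,0)\ \text{and}\ f(x,-y,0)\ \text{are coprime}.
\end{equation}
Take $F=u^2-f$, so $F'=-v^2-f'$. By \eqref{free}, $Y$ avoids \eqref{fix}. It is a $C_2^2$-cover of $\bbP^2$ branched along the curves $B=\{f=0\}$ and $B'=\{f'=0\}$. These curves have no common point on the line $z=0$. Hence $B+B'$ is reduced, and $Y$ has isolated singularities. Points in different $\sigma$-orbits of $\bbP^2$ give different points of $X$.

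\begin{lemma}\label{local}
Let $P\in B$. The singularity of $Y$ at a point over $P$ is as follows.
\begin{enumerate}
\item If $P\notin B'$ is a simple singularity of $B$, it has the same type.
\item If $B$ and $B'$ are smooth at $P$ and meet with multiplicity $k$, it is $A_{k-1}$.
\item If $P$ is a node of $B$, and $B'$ is smooth at $P$ and meets the two branches with multiplicities $(1,1)$, resp.\ $(1,2)$, it is $A_3$, resp.\ $D_4$.
\item If $P$ is a tacnode of $B$, and $B'$ is smooth at $P$ and transversal to the branches, it is $A_7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear. In the other cases choose local coordinates $\xi,\eta$ with $B'=\{\eta=0\}$, and substitute $\eta=v^2$ in the equation of $B$. Up to units, $u^2$ becomes $\xi^k+v^2$ in (2), $\xi^2-v^4$, resp.\ $\xi(v^2-\xi^2)$, in (3), and $\xi^2-v^8$ in (4).
\end{proof}

The last lemma lets us check open conditions modulo a prime.

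\begin{lemma}\label{lift}
Let $\ell$ be a prime, $a_0,a_1\in\bbZ$, and $c=N/D$ with $N,D\in\bbZ[a]$ and $\ell\nmid D(a_0)D(a_1)$. Assume that $c(a_0)\equiv 0$ and $c(a_1)\not\equiv 0$ modulo $\ell$. Then $c$ has a zero in $\overline{\bbQ}_\ell$ which is integral and reduces to $a_0$.
\end{lemma}

\begin{proof}
The polynomial $N$ is not zero modulo $\ell$. Write it as a product of primitive linear factors over the integers of $\overline{\bbQ}_\ell$. The reduction of one factor vanishes at $a_0$, and the root of this factor has the required properties.
\end{proof}

\section{Proof of Theorem \ref{main1}}

Let $E$ be the smooth projective curve of genus $1$ given by
$$y^2=x^2+1+x^{-2}.$$
The double cover $x:E\to\bbP^1$ is branched at $\pm\omega,\pm\omega^2$. Consider the commuting involutions
$$n(x,y)=(x,-y),\qquad b(x,y)=(-x,y),\qquad h(x,y)=(1/x,-y).$$
The holomorphic form $dx/(xy)$ is preserved by $b$ and $h$, and is multiplied by $-1$ by $n$. So $b$, $h$ and $bh$ are translations.

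On $E^3$ define
$$\gamma_1=(n,b,nb),\quad \gamma_2=(nb,n,b),\quad \gamma_3=(b,nb,n),\quad \eta=(h,h,h).$$
We have $\gamma_1\gamma_2=\gamma_3$, so these elements generate a group $H\cong C_2^3$. The cyclic permutation $\rho$ of the three factors permutes the $\gamma_j$ by conjugation and commutes with $\eta$. Put
$$G=H\rtimes\langle\rho\rangle,\qquad |G|=24.$$

Let $S\subset(\bbP^1)^3$ be the closure of $\{x_1x_2x_3=1\}$. It is a smooth surface of type $(1,1,1)$. Let $Y\subset E^3$ be its pre-image. Each $\gamma_j$ changes the signs of two of the $x_k$, and $\eta$ inverts all three. Hence $G$ preserves $Y$. We shall prove that
$$X=Y/G$$
has the required properties.

\begin{lemma}\label{nodes}
The singular locus of $Y$ consists of $8$ nodes. The group $H$ acts freely on $Y$ and permutes the nodes transitively.
\end{lemma}

\begin{proof}
The map $Y\to S$ is the fibre product of three double covers. The $j$-th is branched along the four disjoint smooth curves $x_j=\pm\omega,\pm\omega^2$. Two branch curves with different $j$ meet only in the torus $(\bbC^*)^3$, and they meet transversally. So $Y$ can be singular only over points at which all three $x_j$ are branch values. Since $x_1x_2x_3=1$, these are the points
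$$(\pm\omega,\pm\omega,\pm\omega),\qquad(\pm\omega^2,\pm\omega^2,\pm\omega^2)$$
with an even number of minus signs. There are $8$ of them, and each has one pre-image. At the pre-image $y_1,y_2,y_3$ are local coordinates of $E^3$, and the equation of $Y$ begins with $\sum c_jy_j^2$, where $c_1c_2c_3\ne0$. This is a node.

Every non-trivial element of $H$ has a component equal to $b$, $h$ or $bh$. So $H$ acts freely on $E^3$, and the $8$ nodes form one orbit.
\end{proof}

\begin{lemma}\label{sing}
The map $Y\to X$ is unramified outside a finite set, and $X$ has singularity type $A_5\oplus A_2$.
\end{lemma}

\begin{proof}
A stabilizer meets $H$ trivially, so a non-trivial one is conjugate to the Sylow subgroup $\langle\rho\rangle$. The normalizer of $\langle\rho\rangle$ is $\langle\rho,\eta\rangle$. Thus the non-free $G$-orbits in $Y$ correspond to the $\eta$-orbits of fixed points of $\rho$.

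The fixed points of $\rho$ on $Y$ are the points $(P,P,P)$ with $x(P)^3=1$, that is,
$$P=(1,\sqrt3),\quad(1,-\sqrt3),\quad(\omega,0),\quad(\omega^2,0).$$
The involution $\eta$ exchanges the first two, and also the last two. So there are exactly two non-free orbits.

At a point of the first orbit $Y$ is smooth, with tangent plane $\sum dx_j=0$. The eigenvalues of $\rho$ on this plane are $\omega$ and $\omega^2$. The image in $X$ is a point of type $A_2$.

The second orbit consists of the nodes. At a node fixed by $\rho$, the local equation $x_1x_2x_3-1$ is $\rho$-invariant, and $\rho$ has eigenvalues $\omega,\omega^2,1$ on the tangent space of $E^3$. By the equivariant Morse lemma there are local coordinates in which
$$Y=\{uv=w^2\},\qquad \rho(u,v,w)=(\omega u,\omega^2v,w).$$
The invariants are generated by $u^3$, $v^3$ and $w$, with the relation $u^3v^3=w^6$. The image in $X$ is a point of type $A_5$. By Lemma \ref{nodes} there is no other singular point.
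\end{proof}

The divisor $Y$ is ample of type $(2,2,2)$ on the abelian threefold $E^3$. So $K_Y$ is ample, and
$$K_Y^2=Y^3=48,\qquad\chi(\cO_Y)=Y^3/6=8.$$
By Lemma \ref{sing}, $K_X$ is ample and $K_X^2=48/24=2$.

By Kodaira vanishing, $H^1(Y,\cO_Y)=H^1(E^3,\cO_{E^3})$. On this space $\gamma_1$ and $\gamma_2$ act by the diagonal matrices $(-1,1,-1)$ and $(-1,-1,1)$. Hence $q(Y/H)=0$. Since $H$ acts freely, $\chi(\cO_{Y/H})=1$, and so $p_g(Y/H)=0$. It follows that $p_g(X)=q(X)=0$. The singular points have total rank $7=9-K_X^2$, so $X$ is a $\bbQ$-homology projective plane by Lemma \ref{noether}.

Finally, the smooth locus of $X$ has a finite unramified cover which is Zariski open in $\tilde Y$, and $q(\tilde Y)=3$. So its fundamental group is infinite. \qed

\section{Proof of Theorem \ref{main2}}

We use the $C_2^2$-covers of Section 1. For $k\in\bbC$ put
$$f_k=\big(z^2-(x+iy)^2\big)\big(z^2-(x+iy)^2-k(x-y)^2\big).$$
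Then
$$f_k'=\big(z^2+(x-iy)^2\big)\big(z^2+(x-iy)^2+k(x+y)^2\big).$$
Condition \eqref{free} is open and holds for $k=0$. We discard the finitely many $k$ for which it fails or for which the second factor of $f_k$ is a singular conic. In particular $k\ne0$. Let $X_k=Y_k/C_4$ be the resulting surface.

The curve $B$ consists of two lines and a smooth conic. The lines meet at the point $z=x+iy=0$. This point lies neither on the conic nor on $B'$, so it gives a point of type $A_1$ on $X_k$.

The conic is tangent to each line at its point with $x=y$. Let $P=(1,1,1+i)$ be one of these tacnodes. At $P$ the first factor of $f_k'$ vanishes, and the second takes the value $4k\neq0$. So $B'$ coincides near $P$ with a line. This line is not a component of $B$, hence is transversal to both branches of the tacnode. By Lemma \ref{local}(4), $P$ gives a point of type $A_7$. By Lemma \ref{rank}, $X_k$ is a Gorenstein $\bbQ$-homology projective plane of general type, with singularity type $A_7\oplus A_1$ and $\pi_1(X_k)=C_4$.

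It remains to compare the surfaces $X_k$. The universal cover of $X_k$ is $Y_k$, and the canonical map of $Y_k$ is the $C_2^2$-cover $Y_k\to\bbP^2$. So $X_k$ determines the curve $B+B'$ up to projective equivalence. This curve consists of two smooth conics and the four lines
$$z=\pm(x+iy),\qquad z=\pm i(x-iy).$$
The lines do not depend on $k$, and no three of them are concurrent. Hence only $24$ projective transformations preserve their union. Since the curve $B+B'$ determines $k$ up to finitely many choices, each isomorphism class contains only finitely many $X_k$. \qed

\section{Proof of Theorem \ref{main3}}

By Lemma \ref{rank}, it suffices in each case to find a member with isolated singularities which has the required singular points. The type $A_7\oplus A_1$ was treated in Section 3.

\subsection{The cases $2A_4$ and $E_8$}

Take $Y=\{x_4^5=f(x_1,x_2,x_3)\}$, where $f$ is a reduced invariant quintic containing the three monomials $x_j^5$. A node of the curve $f=0$ gives a point of type $A_4$ on $Y$, and an ordinary cusp gives a point of type $E_8$.

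For $2A_4$ let
$$f=\prod_{j=0}^4(\zeta^jx_1+\zeta^{2j}x_2+\zeta^{3j}x_3).$$
By the Vandermonde determinant, no three of these lines are concurrent. Their $10$ nodes form two orbits.

For $E_8$ we use the classical quintic with five cusps,
$$f=4(x_1^5+x_3^5)-15x_1^2x_2x_3^2+10x_1x_2^3x_3-3x_2^5.$$
It is reduced, since its restriction to $x_2=0$ is. Substituting $x_1=\exp(\alpha+\beta)$, $x_2=1$, $x_3=\exp(\alpha-\beta)$ gives $100\beta^2+20\alpha^3$ plus terms of higher weight. So $(1,1,1)$ is an ordinary cusp.

\subsection{The cases $E_6\oplus A_2$, $2D_4$, $2A_3\oplus2A_1$ and $A_5\oplus A_2\oplus A_1$}

Here we give a quartic $f$ and apply Lemma \ref{local}.

\medskip\noindent
(a) Let $f=z^4+(x+y)^3(x-3y)$. Condition \eqref{free} is clear, and $B$ has a point of type $E_6$ at $z=x+y=0$. Since $f'-f=16xy^3$, the curves $B$ and $B'$ meet with multiplicity $3$ at the smooth points $y=x^4+z^4=0$. This gives $E_6\oplus A_2$.

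\medskip\noindent
(b) Let $a=3-2\sqrt3$, $b=3+2\sqrt3$ and
$$f=\big(z^2-(x+y)^2\big)\big(z^2-(x+y)(ax+by)\big).$$
The roots of $f(1,y,0)$ are $-1$ and $7-4\sqrt3$, so \eqref{free} holds. The curve $B$ has an ordinary triple point at $z=x+y=0$. It has a node $P$ where $z=x+y$ and $L:=(1-a)x+(1-b)y=0$. We have
$$(x+y)^2+(x-y)(ax-by)=L^2/4.$$
So the smooth conic in $B'$ is tangent at $P$ to the line $z=x+y$. The other factor $z^2+(x-y)^2$ of $f'$ does not vanish at the real point $P$. This gives $2D_4$.

\medskip\noindent
(c) Let $a,b=(1+i)(1\pm\sqrt3)/2$, so that $a+b=1+i$, $ab=-i$ and $(a-b)^2=6i$. Let
$$f=\big(z^2-(x+iy)^2\big)\big(z^2-(ax+by)^2\big).$$
The roots of $f(1,y,0)$ are $i$ and $2+\sqrt3$, so \eqref{free} holds. The curve $B$ consists of four lines, and has two nodes on $z=0$. It also has nodes at $(1,1,1+i)$ and $(b,-ia,1+i)$. At each of the last two points, one quadratic factor of $f'$ vanishes and the other takes the value $8i$. So exactly one line of $B'$ passes through it. The four points lie in different $\sigma$-orbits. This gives $2A_3\oplus2A_1$.

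\medskip\noindent
(d) In the coordinates $\xi=x+y$, $\eta=i(x-y)$ the action on $\bbP^2$ is $(\xi,\eta,z)\mapsto(-\eta,\xi,z)$. Let $c$ be a root of $4c^4-c^2+1$, so $|c|^2=1/2$. Put
$$a=-c^3,\qquad \beta(w)=\frac{(1+2aw-w^2)^2}{(1-w^2)(w-a)},\qquad b=\beta(c).$$
Since $1+2ac-c^2=(1-2c^2)(1+c^2)$ and $c-a=c(1+c^2)$, the number $b$ is finite and non-zero. Let
$$f=(\xi\eta-a\xi^2-bz^2)^2-b^2\xi^2z^2.$$
Condition \eqref{free} holds because $a^2\ne0,-1$. The curve $B$ is a union of two smooth conics. They meet with multiplicity $3$ at $\xi=z=0$, and transversally at $z=\eta-a\xi=0$. This gives $A_5\oplus A_1$.

In the chart $\xi=1$, one of these conics and its transform by $\sigma$ are
$$bz^2+bz+a-\eta=0,\qquad bz^2-bz\eta+a\eta^2+\eta=0.$$
Put $\eta=(1+w)/(1-w)$. The difference of the two equations gives $bz=(1+2aw-w^2)/(1-w)$, and the first equation then becomes $\beta(w)=b$. Near $c$, the derivative of $\beta$ is a unit times $w^4+4aw-4a^2-1$. This polynomial has a double root at $c$, because $a=-c^3$ and its value there is $-(c^2+1)(4c^4-c^2+1)$. So the two conics meet with multiplicity $3$ at a point. This point is off the line $z=0$, so $B$ and $B'$ are smooth there. It gives the remaining $A_2$.

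\subsection{The cases $D_8$, $E_7\oplus A_1$, $D_5\oplus A_3$ and $D_6\oplus2A_1$}\label{last}

We specialize a family of four-nodal surfaces with $d=4$; compare \cite{Ba}. For binary quadratic forms $g(s,t)$ and $m(s,t)$ put
\begin{equation}\label{Q}
\begin{aligned}
F&=(z^2-g)^2-m'(u+zs,\,v+zt),\\
F'&=(z^2+g')^2+m(zs-u,\,zt-v).
\end{aligned}
\end{equation}
For a non-degenerate form $r=r_0s^2+2r_1st+r_2t^2$ let
$$\tau(r)=2+\frac{(r_0-r_2)^2}{r_0r_2-r_1^2}.$$
Then $\det(r-\kappa r')=(1-\tau(r)\kappa+\kappa^2)\det r$. Hence $r$ and $r'$ are coprime if and only if $\tau(r)\ne\pm2$. We call $(g,m)$ {\it admissible} if both forms are non-degenerate and
$$\tau(g)\ne\pm2,\qquad\tau(m)\ne\pm2,\qquad\tau(m)+\tau(g)^2\ne2.$$

\begin{lemma}\label{adm}
If $(g,m)$ is admissible, then $Y$ avoids \eqref{fix} and has isolated singularities.
\end{lemma}

\begin{proof}
The first assertion holds because $g,g'$ are coprime and $m,m'$ are coprime. For the second it is enough to show that the ample Cartier divisor $z=0$ on $Y$ is smooth. Its equations are $m'(u,v)=g^2$ and $m(u,v)=-g'^2$.

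Let $\kappa_1\ne\kappa_2$ be the roots of $\kappa^2-\tau(m)\kappa+1$. Then $m-\kappa_jm'=L_j^2$ for independent linear forms $L_1,L_2$, and the equations become
$$L_j(u,v)^2=-(g'^2+\kappa_jg^2),\qquad j=1,2.$$
The two quartics on the right are coprime. If one had a multiple root, then $g'-\mu g$ would be degenerate for some $\mu$ with $\mu^2=-\kappa_j$. Squaring $\mu+\mu^{-1}=\tau(g)$ would give $2-\tau(m)=\tau(g)^2$, which is excluded. So both quartics have simple roots, and the curve is smooth.
\end{proof}

Introduce a variable $\lambda$, and put
$$h=\frac{g+g'}2,\qquad n=\frac{m-\lambda m'}{1-\tau(m)\lambda+\lambda^2},\qquad
\Psi=h^2+(g-\lambda g')n-\lambda n^2.$$
Let $\Phi=h^2+gm$ be the binary quartic $\Psi|_{\lambda=0}$.

\begin{lemma}\label{curve}
Let $(g,m)$ be admissible. Distinct roots of $\Phi$ give distinct singular points of $X$. The singularity given by a root is stably equivalent to that of the curve $\lambda\Psi=0$ at the corresponding point of the line $\lambda=0$.
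\end{lemma}

\begin{proof}
The threefold $F=0$ is singular along the conic
$$\Gamma=\{u=-zs,\ v=-zt,\ z^2=g\},$$
and $F'=4\Phi$ on $\Gamma$. We have $z\ne0$ on $\Gamma\cap Y$, since $Y$ avoids \eqref{fix}. So each root of $\Phi$ gives two points of $\Gamma\cap Y$. They are exchanged by $\sigma^2$ and do not lie on $\sigma(\Gamma)$. This proves the first assertion.

At such a point $dF=0$, and $dF'\ne0$ because $m$ is non-degenerate. Use $F'$ as a local coordinate and write $F=F_0+F'F_1$, with $F_0$ independent of this coordinate. Then $F+\lambda F'=F_0+(\lambda+F_1)F'$. So the singularity $F_0=0$ of $Y$ is stably equivalent to that of the function $F+\lambda F'$ at $\lambda=0$. (This is the Cayley trick.)

Completing the square in $(u,v)$ leaves
$$(z^2-g)^2+\lambda(z^2+g')^2+4\lambda nz^2.$$
Here $z^2$ is a local coordinate. Completing the square in $z^2$ leaves $4\lambda\Psi/(1+\lambda)$.
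\end{proof}

In particular a simple root of $\Phi$ gives a point of type $A_1$.

We now choose parameters $a,b,\theta$, write $p=b^2$ and $\nu=\theta+1-2a$, and take
\begin{align*}
g&=s^2+2(a+1)b\,st+(2a+1)t^2,\\
m&=-(a+1)^2\big(s^2+2(1-a)b\,st+\nu t^2\big).
\end{align*}
We impose the relation
\begin{equation}\label{N}
\theta\big(a^2+(a-1)^2p\big)=(a^2-1)^2p+2a^3-a^2-1,
\end{equation}
which says that $\tau(m)=\nu-a^2$. Set $s=1$. Expanding at $t=\lambda=0$, we find
\begin{align*}
\Phi/(a+1)^2&=t^2(\varphi_0+2b\varphi_1t+\varphi_2t^2),\\
\Psi/(a+1)^2&=\varphi_0t^2+2b\psi_1t\lambda+\psi_2\lambda^2+(\text{terms of order}\ge3),
\end{align*}
where
\begin{gather*}
\varphi_0=4a^2p-\theta,\qquad\varphi_1=4a^2-(a+1)\theta,\qquad\varphi_2=4a^2-(2a+1)\theta,\\
\psi_1=2a(a^2+1)+(a-1)\theta,\qquad\psi_2=(a^2+1)^2+a^2\theta.
\end{gather*}
Using \eqref{N} we get
\begin{equation}\label{disc}
p\psi_1^2-\varphi_0\psi_2=\theta\big(p(a^2+1)(a^2-4a+1)+a^2(a+1)^2\big).
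\end{equation}

In each of the four cases, $a,p,\theta$ will be algebraic numbers whose reductions at a place over a prime $\ell$ are as follows.
$$
\begin{array}{c|c|ccc|cc|ccc|cc}
\text{type}&\ell&a&p&\theta&\tau(m)&\tau(g)&\varphi_0&\varphi_1&\varphi_2&\psi_1&\psi_2\\ \hline
D_8&11&9&10&6&7&5&0&0&1&6&5\\
E_7\oplus A_1&73&2&17&53&46&67&0&3&43&0&18\\
D_5\oplus A_3&13&2&5&12&5&12&3&6&8&6&8\\
D_6\oplus2A_1&13&3&2&4&3&12&3&7&8&3&6
\end{array}
$$
In each row $(g,m)$ is admissible modulo $\ell$, hence admissible. Likewise, every quantity with non-zero reduction is non-zero.

\medskip\noindent
{\it Type $D_8$.} Let $a$ be a root of $a^4+4a^3-6a^2+8a+1$ which reduces to $9$ modulo $11$. Put $p=1/(a+1)$ and $\theta=4a^2/(a+1)$. Then \eqref{N} holds, $\varphi_0=\varphi_1=0$, and $\varphi_2\psi_1\ne0$. So the curve $\Psi=0$ has a node at the origin, and meets the line $\lambda=0$ there with multiplicity $4$. The union of the two has a point of type $D_8$.

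\medskip
In the three remaining cases we put
$$p=-\frac{a^2(a+1)^2}{(a^2+1)(a^2-4a+1)}$$
and define $\theta$ by \eqref{N}. The entries of the table are then rational functions of $a$. By \eqref{disc}, the quadratic part of $\Psi$ is a square.

\medskip\noindent
{\it Type $E_7\oplus A_1$.} We have $\varphi_0(2)\equiv0$ modulo $73$ and $\varphi_0(1)=4$. By Lemma \ref{lift} there is a zero $a$ of $\varphi_0$ reducing to $2$. There $\psi_1=0$ by \eqref{disc}, and $\varphi_1\psi_2\ne0$. So $\Psi=0$ has an ordinary cusp with tangent $\lambda=0$, and $\lambda\Psi$ has type $E_7$. The fourth root of $\Phi$ is simple and gives $A_1$.

\medskip
For the last two types we need the cubic part of $\Psi/(a+1)^2$. In the variables $T=bt$ and $\lambda$, its coefficients are rational functions of $a$. Let $c(a)$ be its value at $(T,\lambda)=(-\psi_2/\psi_1,1)$, which spans the kernel of the quadratic part. Let $\delta(a)=p\varphi_1^2-\varphi_0\varphi_2$. Modulo $13$ we find:
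$$
\begin{array}{c|c|c|c|c}
a&\text{cubic part}&-\psi_2/\psi_1&c&\delta\\ \hline
2&5T^3+11T^2\lambda+9T\lambda^2+9\lambda^3&3&10&0\\
3&7T^3+11T^2\lambda+12\lambda^3&11&0&9
\end{array}
$$
By Lemma \ref{lift}, $\delta$ has a zero reducing to $2$, and $c$ has a zero reducing to $3$.

\medskip\noindent
{\it Type $D_5\oplus A_3$.} Take the zero of $\delta$. Since $c\varphi_0\ne0$, the curve $\Psi=0$ has an ordinary cusp whose tangent is not $\lambda=0$. So $\lambda\Psi$ has type $D_5$. Since $\delta=0$, the quartic $\Phi$ has a second double root. If $\Psi=0$ were singular there, then $\lambda\Psi$ would have a triple point. Such a point deforms to $D_4$, which contradicts Lemma \ref{rank}(1). So $\Psi=0$ is smooth there and simply tangent to $\lambda=0$. This gives $A_3$.

\medskip\noindent
{\it Type $D_6\oplus2A_1$.} Take the zero of $c$. Since $\varphi_0\ne0$, the curve $\Psi=0$ has a point of type $A_k$, $k\ge3$, whose tangent is not $\lambda=0$. Here $k$ is finite by Lemma \ref{adm}. So $\lambda\Psi$ has type $D_{k+3}$. Since $\delta\ne0$, the two other roots of $\Phi$ are simple and give $2A_1$. By Lemma \ref{rank}(1), $k=3$.

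\medskip
This completes the proof of Theorem \ref{main3}. \qed

\section{A $\bbQ$-homology projective plane of type $A_7$}

In this section we prove Corollary \ref{a7}.

Let $X=Y/C_4$ be the surface of type $D_6\oplus2A_1$ from Subsection \ref{last}. Factor $m'$ and write \eqref{Q} as $F=\beta^2-\alpha\gamma$, where $\beta=z^2-g$ and $\alpha,\gamma$ are linear in $u+zs$ and $v+zt$. Since $\alpha''=-\alpha$, the rational function
$$\phi=\frac{\alpha\alpha'}{z^2(s+t)^2}$$
is $\sigma$-invariant. Let $Z$ be the normalization of $X$ in the extension obtained by adjoining $\sqrt\phi$.

At a point of $Y$ outside $\Gamma$, one of $\alpha,\gamma$ is a unit, so $\alpha$ is locally a square. The same holds for $\alpha'$ outside $\sigma(\Gamma)$. Hence $Z\to X$ is unramified away from the three singular points. Over a singular point, $Z$ is obtained by substituting
$$(\alpha,\beta,\gamma)=(\xi^2,\xi\eta,\eta^2)$$
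in the equation $F'=0$. So each singular point has one pre-image, and $Z$ is connected.

Over a simple root of $\Phi$ the resulting surface is smooth. Over the double root, the quadratic part of its equation is $4(a+1)^2\varphi_0t^2+L(\xi,\eta)$, where $L\ne0$ because $dF'\ne0$. So the singularity is of type $A$. Its local fundamental group has index $2$ in that of $D_6$, which has order $16$. Hence it is of type $A_7$.

Now $K_Z$ is ample, $K_Z^2=2$ and $e(Z)=2e(X)-3=3$. So $e(\tilde Z)=10$, and $p_g(Z)=q(Z)$ by Noether's formula. An irregular minimal surface of general type satisfies $K^2\ge2p_g$ \cite{De}, so $q(Z)\le1$. If $q(Z)=1$, then, as in \cite{K}, the Albanese map of $Z$ induces a morphism from $X$ onto a curve. This is impossible, since $b_2(X)=1$. Thus $p_g(Z)=q(Z)=0$, and Lemma \ref{noether} applies. \qed

\end{document}
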